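\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\pJ}{p_{\mathrm J}}
\newcommand{\bJ}{\hat\beta_{\mathrm J}}

\title{Admissibility in Gamma Models:\\
A Direct Proof for the Jeffreys Predictive Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Komaki's theorem that, in the Gamma model with known shape and unknown scale, the Jeffreys predictive density is admissible under the Kullback--Leibler loss for all shapes of the observed and future variables.

The proof applies the inequality $\log z\le z-1$ to a weighted ratio of a competing predictive density to the Jeffreys one, integrates, and uses Fatou's lemma. It needs no Gamma process, no Bayes rules for approximating priors, and no external admissibility criterion. The same computation gives the admissibility of the Jeffreys estimator of the scale when the shape exceeds one.
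\end{abstract}

\section{Introduction}

Let $\Ga(a,\beta)$ denote the Gamma distribution with shape $a>0$ and scale $\beta>0$,
\[
p_a(x\mid\beta)\frac{\dd x}{x}
=\frac{1}{\Gamma(a)}\Bigl(\frac{x}{\beta}\Bigr)^{a}\ee^{-x/\beta}\,\frac{\dd x}{x}.
\]
We observe $x\sim\Ga(\alpha,\beta)$ and predict an independent $y\sim\Ga(T\alpha,\beta)$. The constants $\alpha>0$ and $T>0$ are known, and $\beta$ is not. All integrals are over $(0,\infty)$, and $\E_\beta$ denotes expectation given $\beta$.

A predictive density is a jointly measurable function $q(y\mid x)\ge0$ with $\int q(y\mid x)\,\dd y/y=1$ for every $x$. Its Kullback--Leibler risk is
\[
R(\beta,q)=\E_\beta\Bigl[\log\frac{p_{T\alpha}(y\mid\beta)}{q(y\mid x)}\Bigr]\in[0,\infty].
\]
The negative part of the logarithm is at most $q(y\mid x)/p_{T\alpha}(y\mid\beta)$, which has expectation one. Hence the risk is well defined, and the logarithm is integrable whenever the risk is finite. A predictive density is admissible if no other has a risk that is nowhere larger and somewhere smaller.

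The Jeffreys prior $\dd\beta/\beta$ gives $x$ the marginal density
\begin{equation}
\int p_\alpha(x\mid\beta)\frac{\dd\beta}{\beta}=1 .
\label{marginal}
\end{equation}
Its Bayesian predictive density therefore equals the joint marginal density of $(x,y)$:
\begin{equation}
\pJ(y\mid x)
=\int p_\alpha(x\mid\beta)\,p_{T\alpha}(y\mid\beta)\frac{\dd\beta}{\beta}
=\frac{\Gamma(\alpha+T\alpha)}{\Gamma(\alpha)\Gamma(T\alpha)}
\frac{x^\alpha y^{T\alpha}}{(x+y)^{\alpha+T\alpha}} .
\label{joint}
\end{equation}
The logarithm of a $\Ga(a,1)$ variable has density $\exp(au-\ee^u)/\Gamma(a)$, which decays at least exponentially in both directions, so all its moments are finite. Since
\[
\log\frac{p_{T\alpha}(y\mid\beta)}{\pJ(y\mid x)}
=\log\frac{\Gamma(\alpha)}{\Gamma(\alpha+T\alpha)}-\frac{y}{\beta}
-\alpha\log\frac{x}{\beta}+(\alpha+T\alpha)\log\frac{x+y}{\beta}
\]
and $(x+y)/\beta\sim\Ga(\alpha+T\alpha,1)$, the risk $R(\beta,\pJ)$ is a finite constant.

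Komaki \cite[Theorem~2]{K26} proved that $\pJ$ is admissible for all $\alpha>0$ and $T>0$. His proof applies Blyth's method \cite{Blyth51} with log-normal priors. It embeds $x$ and $x+y$ in a Gamma process and writes the Bayes risk difference as the integral of the time derivative of an entropy. This derivative is then controlled by two-sided bounds on a marginal density and a Taylor expansion involving fifth moments. We keep his log-normal functions, as weights, and need none of these steps.

On the logarithmic scale the model is a location family, and the closest earlier work in that setting is by Liang and Barron \cite{LB04}. They proved that the best invariant predictive density is minimax, and \cite{GLX06,BGX08} credit them with its admissibility for a one-dimensional normal mean. As we recall their minimaxity argument (we have not rechecked the text), it uses Jensen's inequality to bound the Bayes risk difference under a diffuse normal prior by a second moment. The idea that a second moment controls this difference should be credited to them.

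A bound of that kind offers another route to Komaki's theorem. One constructs the Bayes rules for the approximating priors, invokes their optimality \cite{Aitchison75}, bounds the Bayes risk difference, and finishes with a version of Blyth's lemma such as \cite[Lemma~1]{BGX08}, which is proved by mixing two rules and using continuity of the risk. Our contribution is to replace this whole sequence by one inequality applied to the competing rule itself.

Two recent papers treat neighbouring questions. Takanashi and McAlinn \cite{TM26} state a recurrence criterion, based on Dirichlet forms, for infinitely divisible location models in which $x$ and $y$ have the same distribution; here that corresponds to $T=1$. Li and Komaki \cite{LK26} show that the Jeffreys predictive density is inadmissible when there are three or more unknown scales.

Section~2 contains the proof of the main theorem, which uses only the facts displayed above. Section~3, which is not needed for the main theorem, applies the same computation to the estimation of $\beta$.

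\section{Admissibility of the Jeffreys predictive density}

We use the function
\[
\varphi(z)=z-1-\log z\quad(z>0),\qquad \varphi(0)=\infty ,
\]
which is nonnegative, is continuous as a map into $[0,\infty]$, and vanishes only at $z=1$. We also use the weights
\[
f_l(\beta)=\exp\Bigl\{-\frac{(\log\beta)^2}{l^2}\Bigr\}\qquad(l=1,2,\ldots).
\]
They tend to $1$ pointwise as $l\to\infty$ and satisfy
\begin{equation}
\int f_l(\beta)\frac{\dd\beta}{\beta}=\sqrt{\pi}\,l,
\qquad
\int f_l(\beta)\log\beta\,\frac{\dd\beta}{\beta}=0 .
\label{gauss}
\end{equation}

\begin{theorem}
\label{main}
Let $\alpha>0$ and $T>0$. If a predictive density $q$ satisfies $R(\beta,q)\le R(\beta,\pJ)$ for all $\beta>0$, then $q=\pJ$ almost everywhere. In particular, $\pJ$ is admissible under the Kullback--Leibler loss.
\end{theorem}

\begin{proof}
Put
\[
r=\frac{q(y\mid x)}{\pJ(y\mid x)},\qquad
z_l=r\,\frac{f_l(x)}{f_l(\beta)},\qquad
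u=\log\frac{x}{\beta}.
\]
The law of $u$ is free of $\beta$, and $\E[u^2]<\infty$. Both risks are finite, so $\log r$ is integrable and $\E_\beta[\log r]=R(\beta,\pJ)-R(\beta,q)\ge0$. Since $(\log x)^2-(\log\beta)^2=2u\log\beta+u^2$, it follows that
\begin{equation}
\E_\beta[\varphi(z_l)]
\le \E_\beta[z_l]-1+\frac{2\,\E[u]\log\beta+\E[u^2]}{l^2}.
\label{pointwise}
\end{equation}
By Tonelli's theorem and \eqref{joint},
\begin{equation}
\int\E_\beta[z_l]\,f_l(\beta)\frac{\dd\beta}{\beta}
=\iint r\,f_l(x)\,\pJ(y\mid x)\frac{\dd y}{y}\frac{\dd x}{x}
=\int f_l(x)\frac{\dd x}{x}
=\sqrt{\pi}\,l ,
\label{mass}
\end{equation}
because $r\pJ=q$ integrates to one in $y$. Now integrate \eqref{pointwise} against $f_l(\beta)\,\dd\beta/\beta$. By \eqref{gauss} and \eqref{mass}, the first two terms on the right cancel and the term in $\log\beta$ vanishes, so
\begin{equation}
\int\E_\beta[\varphi(z_l)]\,f_l(\beta)\frac{\dd\beta}{\beta}
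\le\frac{\sqrt{\pi}\,\E[u^2]}{l}.
\label{key}
\end{equation}
As $l\to\infty$, the nonnegative function $\varphi(z_l)f_l(\beta)$ tends to $\varphi(r)$ at every $(\beta,x,y)$. Fatou's lemma gives
\[
\int\E_\beta[\varphi(r)]\frac{\dd\beta}{\beta}=0 .
\]
The Gamma densities are positive, so $r=1$ for almost every $(x,y)$. Thus $q$ and $\pJ$ have the same risk function, and $q$ does not dominate $\pJ$.
\end{proof}

The choice of $z_l$ has a simple explanation. Let $\pi_{\mathrm J}(\beta\mid x,y)$ be the Jeffreys posterior density with respect to $\dd\beta/\beta$. Then
\[
z_l=\frac{f_l(x)\,q(y\mid x)\,\pi_{\mathrm J}(\beta\mid x,y)}
{f_l(\beta)\,p_\alpha(x\mid\beta)\,p_{T\alpha}(y\mid\beta)}
\]
is a ratio of two densities of $(\beta,x,y)$ with the same total mass, and the left side of \eqref{key} is the Kullback--Leibler divergence between them. The explicit function $f_l(x)$ stands in for the marginal density of $x$ under the prior $f_l$, so that marginal never has to be estimated. Comparing with a Gaussian reference density in this way is the familiar device behind the maximum entropy property of the normal distribution \cite{CT06}.

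\section{Admissibility of the Jeffreys estimator}

For an estimator $\hat\beta(x)\in(0,\infty)$, the Kullback--Leibler divergence from $\Ga(\alpha,\beta)$ to $\Ga(\alpha,\hat\beta)$ is $\alpha\varphi(\beta/\hat\beta)$, and we write $R(\beta,\hat\beta)=\alpha\,\E_\beta[\varphi(\beta/\hat\beta)]$. When $\alpha>1$, the posterior mean of $\beta$ under the Jeffreys prior is $\bJ(x)=x/(\alpha-1)$. Its admissibility was studied in \cite{PN96} and is proved for all $\alpha>1$ in \cite[Theorem~1]{K26}. The argument of Section~2 recovers this result after one auxiliary variable is introduced.

\begin{theorem}
Let $\alpha>1$. If $R(\beta,\hat\beta)\le R(\beta,\bJ)$ for all $\beta>0$, then $\hat\beta=\bJ$ almost everywhere. In particular, $\bJ$ is admissible and, having constant risk, minimax.
\end{theorem}

\begin{proof}
Put $r(x)=\bJ(x)/\hat\beta(x)$ and $v=(\alpha-1)\beta/x$, so that the two losses are $\alpha\varphi(rv)$ and $\alpha\varphi(v)$. Let $w\sim\Ga(\alpha-1,1)$ be independent of $x$. Since $v\,p_\alpha(x\mid\beta)=p_{\alpha-1}(x\mid\beta)$, we have
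\[
\E_\beta[v]=1,\qquad h(\beta):=\E_\beta[rv]=\E[r(\beta w)].
\]
In particular, $R(\beta,\bJ)=-\alpha\,\E_\beta[\log v]$ is a finite constant. By the hypothesis and the inequality $z\le2\varphi(z)+2$, the function $h$ is bounded. Hence $\log r=rv-1-\varphi(rv)-\log v$ is integrable, and the hypothesis reads
\[
\E_\beta[\log r]\ge h(\beta)-1 .
\]
Now put
\[
z_l=r(x)\,\frac{f_l(x/w)}{f_l(\beta)},\qquad u=\log\frac{x}{\beta w}.
\]
Again the law of $u$ is free of $\beta$ and $\E[u^2]<\infty$. In place of \eqref{pointwise} we obtain
\[
\E_\beta[\varphi(z_l)]\le\E_\beta[z_l]-h(\beta)+\frac{2\,\E[u]\log\beta+\E[u^2]}{l^2}.
\]
In place of \eqref{mass}, Tonelli's theorem, \eqref{marginal} and the substitution $x=\beta w$ give
\[
\int\E_\beta[z_l]\,f_l(\beta)\frac{\dd\beta}{\beta}
=\E\Bigl[\int r(x)f_l(x/w)\frac{\dd x}{x}\Bigr]
=\int h(\beta)f_l(\beta)\frac{\dd\beta}{\beta}<\infty .
\]
So \eqref{key} holds, and Fatou's lemma shows as before that $r=1$ almost everywhere.
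\end{proof}

\section{Conclusion}

We have proved the admissibility of the Jeffreys predictive density, for all $\alpha>0$ and $T>0$, from the nonnegativity of $z-1-\log z$, a Gaussian integral and Fatou's lemma. The same steps also cover the Jeffreys estimator for $\alpha>1$.

The proof of Theorem~\ref{main} uses the Gamma form only to check that the densities are positive, that $\pJ$ has finite risk, and that $\log(x/\beta)$ has a finite second moment. It therefore applies unchanged to independent $x$ and $y$ from any scale families with these three properties. With $d$ unknown scales and product weights, the right side of \eqref{key} has order $l^{d-2}$. The argument as given is thus confined to $d=1$, which is consistent with the inadmissibility found in \cite{LK26} for $d\ge3$.

\begin{thebibliography}{99}

\bibitem{Aitchison75}
Aitchison, J. (1975). Goodness of prediction fit. \textit{Biometrika} \textbf{62}, 547--554.

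\bibitem{Blyth51}
Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. \textit{Ann. Math. Statist.} \textbf{22}, 22--42.

\bibitem{BGX08}
Brown, L. D., George, E. I. and Xu, X. (2008). Admissible predictive density estimation. \textit{Ann. Statist.} \textbf{36}, 1156--1170.

\bibitem{CT06}
Cover, T. M. and Thomas, J. A. (2006). \textit{Elements of Information Theory}, 2nd ed. Wiley.

\bibitem{GLX06}
George, E. I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. \textit{Ann. Statist.} \textbf{34}, 78--91.

\bibitem{K26}
Komaki, F. (2026). Bayesian prediction in Gamma models: admissibility and infinitesimal prediction. arXiv:2606.18700.

\bibitem{LK26}
Li, X. and Komaki, F. (2026). Markov potential priors and admissibility for prediction in Gamma models. arXiv:2611.19374.

\bibitem{LB04}
Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression, and model selection. \textit{IEEE Trans. Inform. Theory} \textbf{50}, 2708--2726.

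\bibitem{PN96}
Parsian, A. and Nematollahi, N. (1996). Estimation of scale parameter under entropy loss function. \textit{J. Statist. Plann. Inference} \textbf{52}, 77--91.

\bibitem{TM26}
Takanashi, K. and McAlinn, K. (2026). An entropy-energy identity for predictive Kullback--Leibler regret in infinitely divisible location models. arXiv:2605.27253.

\end{thebibliography}

\end{document}
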